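# The de Sitter Anomaly Is a Power of the Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goheer, Kleban and Susskind proved that a static patch of finite entropy $S$ cannot carry the exact symmetries of de Sitter space. The violation has been expected to be of order $e^{-S}$, and to matter only near the recurrence time. We prove that if the symmetries are to move operators as isometries do, the violation is at least of order $1/S$ and occurs within a time of order $S^2$. By that time a four-point function exceeds, by a factor of four, a bound obeyed by every de Sitter covariant theory. The proof does not need a discrete spectrum, so it also covers ensemble averages and type II$_1$ algebras. We construct finite entropy systems which show that both powers of $S$ are optimal.

## 1. Thermofield Doubles and Time Shifts

Static patch holography describes the region seen by one de Sitter observer as an isolated quantum system with finite entropy $S$. Isometries that move the observer must then act on the thermofield double of this system. Goheer, Kleban and Susskind (GKS) [1] showed that they cannot do so exactly. The de Sitter algebra forces a certain nonconstant matrix element to approach a limit, while a discrete spectrum makes it quasiperiodic.

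That argument does not say how large the violation is. Following a suggestion of Shenker, GKS interpreted it as an anomaly of size $e^{-S}$ which becomes important at the recurrence time $e^S$. Susskind [2] later obtained the same estimate from the level spacing, in line with known results on late-time noise [3], and proposed that eternal de Sitter space is an ensemble average. Other proposals deform the group [4] or change the way it acts [5]. It is also known that exact covariance of a local theory, or exact decay of all correlators, forces a type III$_1$ algebra [6, 7], but these statements are again qualitative. A separate obstruction, which rests on a gravitational calculation of out-of-time-order correlators, was found recently in [8].

Here we determine how small the violation can be. We use one input that the proof in [1] does not: a symmetry generator should move a pair of operators in the way the corresponding isometry moves points. We will show that this input is necessary for a power law bound.

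Set the de Sitter radius to one. The patch has Hamiltonian $H_1$ and density matrix $\rho=e^{-2\pi H_1}/Z$. The doubled system has

$$
H=H_1-H_2,\qquad \psi=\sum_i\sqrt{\rho_i}\,|E_i,E_i\rangle,\qquad H\psi=0. \tag{1.1}
$$

Brackets $\langle\,\cdot\,\rangle$ denote expectation values in $\psi$, and $O(t)=e^{iHt}Oe^{-iHt}$.

Our tool is the family of time-shifted states

$$
\psi_s=e^{-iH_1s}\psi,\qquad H\psi_s=0. \tag{1.2}
$$

These states are familiar from black hole physics [9]. The associated energy fluctuations give a nondecaying term in four-point functions of JT gravity [10]. They also appear in the construction of its near-horizon symmetries [11] and in the crossed product [12, 13]. We will turn this mechanism into a bound that holds in any system.

Let $\Sigma\ge1$ be any number such that, for some constant $c$,

$$
\langle\,|2\pi H_1-c|\,\rangle\le\Sigma. \tag{1.3}
$$

Absorb $c$ into the zero point of $H_1$ and $H_2$. Since $1-\cos x\le|x|$, we obtain a speed limit of the Margolus–Levitin type [14],

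$$
\|\psi_s-\psi\|^2=2\langle 1-\cos sH_1\rangle\le |s|\,\Sigma/\pi. \tag{1.4}
$$

There are three useful choices of $\Sigma$, each to be replaced by $1$ if it is smaller than $1$.

* **The entropy.** The operator $K=-\log\rho$ differs from $2\pi H_1$ by a constant. It is nonnegative and has mean $S$, so we can always take $\Sigma=S$.
* **The heat capacity.** If $C_V=\langle K^2\rangle-\langle K\rangle^2$ is finite, we can take $\Sigma=\sqrt{C_V}$.
* **The entropy deficit.** If the patch has finite dimension $D$, we can take $\Sigma=\log D-S+1$. Indeed $y=K-\log D$ has $\langle e^y\rangle=1$, and $|y|\le 2e^{y-1}-y$.

Our lower bound will use only two commuting Hamiltonians, a state annihilated by their difference, and (1.3). The spectrum may be continuous. The third choice therefore applies to a faithful normal state on a type II$_1$ algebra, with $H$ generating its modular flow and $\log D-S$ replaced by the deficit from maximal entropy.

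The bound also applies to an ensemble. Take the direct integral of its members, with $c$ chosen separately in each. Correlators then become ensemble averages, and $\Sigma$ can be taken to be the average entropy.

## 2. de Sitter Isometries

Write $d$-dimensional de Sitter space, $d\ge2$, as $x^+x^-+x_2^2+\dots+x_d^2=1$. Patch 1 is $x^\pm>0$ and patch 2 is $x^\pm<0$. Static time translation is the boost $x^\pm\to e^{\pm t}x^\pm$. We need just one other isometry, the null translation

$$
\tau_a:\quad x^+\to x^+,\qquad x_2\to x_2+\ell a\,x^+,\qquad x^-\to x^--2\ell a\,x_2-\ell^2a^2x^+. \tag{2.1}
$$

Choose an operator $A$ localized inside patch 1 and an operator $B$ localized inside patch 2. Let $A_a$ and $B_a$ be their images under $\tau_a$. Fix $\ell>0$ small enough that the images stay in their patches for $|a|\le1$, and put $Y_a=A_aB_a$.

In a covariant theory $\tau_a$ is implemented by a unitary $e^{iaL}$ which fixes the vacuum, so that $e^{iaL}Y_0\psi=Y_a\psi$. It also obeys the relation on which the GKS proof rests,

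$$
e^{iHt}e^{iaL}e^{-iHt}=e^{iae^{-t}L}. \tag{2.2}
$$

Together these give the Ward identity

$$
e^{iae^{-t}L}\,Y_0(t)\psi=Y_a(t)\psi, \tag{2.3}
$$

and the same identity for $Y_a^\dagger$.

Now consider a proposed holographic dual. It supplies operators $A_a$ on copy 1 and $B_a$ on copy 2, which represent the fields at the translated positions. To avoid questions of domain we take $A_a$, $B_a$ and $\dot A_a=i[H_1,A_a]$ to be uniformly bounded and measurable in $a$. Their operator norms will not enter the results.

Let $L$ be **any** self-adjoint operator on the doubled Hilbert space. We define the anomaly up to time $T$ by

$$
\mathcal A(T)=\sup_{|a|\le1,\;0\le t\le T,\;\#}\big\|e^{iae^{-t}L}\,Y_0^\#(t)\psi-Y_a^\#(t)\psi\big\|, \tag{2.4}
$$

where $Y^\#$ stands for either $Y$ or $Y^\dagger$. If $L$ acts correctly at $t=0$, then $\mathcal A(T)$ is just the failure of (2.2), in the form $e^{iHt}e^{iaL}=e^{iae^{-t}L}e^{iHt}$, on the states $Y_0^\#\psi$.

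The operator we will study, and its time average, are

$$
X=\frac12\int_{-1}^1{\rm sgn}(a)\,Y_a\,da,\qquad \bar X_T=\frac1T\int_0^TX(t)\,dt. \tag{2.5}
$$

Let $n=\max_\#\|Y_0^\#\psi\|$. Symmetry forces the time average to be small.

**Lemma.** *For every self-adjoint $L$ and every $T>0$,*

$$
\|\bar X_T^\#\psi\|\le \frac{n}{\sqrt T}+\mathcal A(T). \tag{2.6}
$$

This is a quantitative form of Mautner's argument [15]. To prove it, define

$$
h(y)=\frac12\int_{-1}^1{\rm sgn}(a)\,e^{iay}\,da=i\,\frac{1-\cos y}{y}.
$$

We have $|h(y)|\le\min(|y|/2,\,2/|y|)$. Hence, for every real $y$,

$$
\int_{-\infty}^\infty|h(e^{-t}y)|^2dt\le\int_0^2\frac z4\,dz+\int_2^\infty\frac{4}{z^3}\,dz=1.
$$

By the spectral theorem, $\int\|h(e^{-t}L)\chi\|^2dt\le1$ for every unit vector $\chi$.

By (2.4), the vector $X^\#(t)\psi$ lies within $\mathcal A(T)$ of $h(e^{-t}L)Y_0^\#(t)\psi$ for $0\le t\le T$. Therefore

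$$
|\langle\chi,\bar X^\#_T\psi\rangle|\le\frac nT\int_0^T\|h(e^{-t}L)\chi\|\,dt+\mathcal A(T)\le\frac n{\sqrt T}+\mathcal A(T).
$$

Taking the supremum over $\chi$ proves the lemma.

The proof uses only the vectors $Y_a^\#\psi$, so it applies to smeared quantum fields as well. In an exactly covariant theory $\mathcal A=0$. The four-point function $\Gamma(t)=\langle X^\dagger(t)X(0)\rangle$ must then satisfy

$$
\frac1{T^2}\int_0^T\!\!\int_0^T\Gamma(t-t')\,dt\,dt'\le\frac{n^2}{T}, \tag{2.7}
$$

and likewise with $X$ and $X^\dagger$ exchanged. No mass gap, clustering or uniqueness of the vacuum has been assumed.

We also need to know that $X$ responds to a time shift of one side. Define

$$
X'=\frac12\int_{-1}^1{\rm sgn}(a)\,\dot A_aB_a\,da,\qquad g=\langle X'\rangle. \tag{2.8}
$$

The number $g$ is an ordinary two-point function. For example, take a complex scalar with $\langle\Phi(x)\Phi^\dagger(y)\rangle=G(x\cdot y)$. Put $A=\Phi(x)$ at $x^\pm=1$. Put $B=\Phi^\dagger(y)$ at $y^\pm=-\cos\theta$, $y_2=\sin\theta$, with $0<\theta<\pi/2$.

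Boosting $x$ alone changes $x\cdot y$ at the rate $\frac12(x^+y^--x^-y^+)$. After applying $\tau_a$ to both points, this rate equals $-\ell a\sin\theta$. Thus

$$
g=-\tfrac12\,\ell\sin\theta\;G'(-\cos\theta). \tag{2.9}
$$

For a free field of mass $m>0$, $G(z)$ is a positive multiple of ${}_2F_1(\Delta_+,\Delta_-;\frac d2;\frac{1+z}2)$, where $\Delta_++\Delta_-=d-1$ and $\Delta_+\Delta_-=m^2$. All coefficients of this series are positive, so $g\ne0$. The same holds for sufficiently narrow smooth smearings about these points.

## 3. Finite Entropy

One more constant is needed:

$$
b=\sup_{|s|\le1,\;\#}\|X'^\#\psi_s\|. \tag{3.1}
$$

Note that $|g|\le b$. The numbers $g$, $n$ and $b$ are fixed by two- and four-point functions at times of order one. In any family of duals that reproduces these short-time correlators as $S\to\infty$, they are of order one.

We can now state the no-go theorem.

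**Theorem 1.** *Suppose that (1.3) holds and $g\neq0$. Then for every $T>0$,*

$$
\max_\#\|\bar X_T^\#\psi\|\ge\frac{|g|^2}{4b\,\Sigma}. \tag{3.2}
$$

*Consequently, for every self-adjoint $L$,*

$$
\mathcal A(T)\ge\frac{|g|^2}{4b\,\Sigma}-\frac n{\sqrt T}. \tag{3.3}
$$

*In particular these bounds hold with $\Sigma=S$ whenever $1\le S<\infty$.*

Equation (3.3) follows from (3.2) and the lemma. The bound (3.2) is in the spirit of Mazur's [16], with $e^{iH_1s}$ as the conserved quantity. To prove it, fix $0<s\le1$, put $r=\sqrt{s\Sigma/\pi}$, and estimate

$$
Q=\langle\,[e^{iH_1s},X]\,\rangle
$$

in two ways.

First,

$$
Q=\langle\psi_s-\psi,\,X\psi\rangle-\langle X^\dagger\psi,\,\psi_{-s}-\psi\rangle.
$$

The vectors $\psi_{\pm s}-\psi$ are annihilated by $H$, so $X$ can be replaced by $\bar X_T$ without changing either term. By (1.4),

$$
|Q|\le2r\,\max_\#\|\bar X_T^\#\psi\|. \tag{3.4}
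$$

Second, $H_1$ commutes with $B_a$, so $X'=i[H_1,X]$. Differentiating $e^{iH_1\sigma}Xe^{iH_1(s-\sigma)}$ with respect to $\sigma$ gives

$$
Q=\int_0^s\langle\psi_\sigma,\,X'\psi_{\sigma-s}\rangle\,d\sigma.
$$

The integrand differs from $g$ by

$$
\langle\psi_\sigma-\psi,\,X'\psi_{\sigma-s}\rangle+\langle X'^\dagger\psi,\,\psi_{\sigma-s}-\psi\rangle.
$$

By (1.4) and (3.1), this is at most $b\sqrt{\Sigma/\pi}\,(\sqrt\sigma+\sqrt{s-\sigma})$ in magnitude. Integrating over $\sigma$,

$$
|Q|\ge s\left(|g|-\tfrac43br\right). \tag{3.5}
$$

Combine (3.4) and (3.5), using $s=\pi r^2/\Sigma$:

$$
\max_\#\|\bar X_T^\#\psi\|\ge\frac{\pi r}{2\Sigma}\left(|g|-\tfrac43br\right).
$$

Choose $r=3|g|/8b$. This is allowed, since it gives $s\le9\pi/64<1$. The right side becomes $3\pi|g|^2/(32b\Sigma)$, which exceeds $|g|^2/(4b\Sigma)$. This proves the theorem.

The theorem singles out the time

$$
T_*=\frac{64\,n^2b^2}{|g|^4}\,\Sigma^2. \tag{3.6}
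$$

By that time the anomaly has reached

$$
\mathcal A(T_*)\ge\frac{|g|^2}{8b\,\Sigma}. \tag{3.7}
$$

The violation can also be seen without constructing any generator. The left side of (2.7) is $\|\bar X_T\psi\|^2$. By (3.2), for one of $X$ and $X^\dagger$ it is at least $4n^2/T_*$ at every $T$. Thus **for all $T\ge T_*$ the inequality (2.7) fails by at least a factor of four.**

Similarly, let $\Gamma_{\rm dS}$ be the correlator of any exactly covariant theory, with constant $n_{\rm dS}$. That theory may itself depend on $S$. For one of $X$ and $X^\dagger$,

$$
\sup_{|t|\le T}|\Gamma(t)-\Gamma_{\rm dS}(t)|\ge\frac{|g|^4}{16\,b^2\Sigma^2}-\frac{n_{\rm dS}^2}{T}. \tag{3.8}
$$

It remains to ask whether the powers of $S$ can be improved. They cannot.

**Theorem 2.** *Fix a free complex scalar of mass $m>0$, with smeared operators as in Section 2. There is a constant $C$ with the following property. For every large $S$ there is a system with discrete spectrum and entropy $S+o(1)$, with operators $A_a$ and $B_a$, and with a unitary representation of $SO_0(d,1)$ on its thermofield double which fixes $\psi$, such that:*

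1. *$g$ and $n$ tend to their free field values, and $b\le C$.*
2. *With $L$ the null generator of this representation, $\mathcal A(T)\le C/S$ for $T\le e^{S/200}$.*
3. *The correlators $\langle Y_a^\dagger(t)Y_{a'}(t')\rangle$ and $\langle Y_a(t)Y_{a'}^\dagger(t')\rangle$ are within $C/S^2$ of their free field values for $|t-t'|\le e^{S/200}$.*
4. *The boost generator $H_{\rm dS}$ of the representation obeys $\|H-H_{\rm dS}\|\le e^{-S/200}$.*

The proof is in the appendix. Items 1 and 2 show that the power $1/S$ in (3.7) is optimal. Item 3 shows the same for $1/S^2$ in (3.8). It also shows that (2.7) can hold up to a relative error $O(T/S^2)$, so the time $S^2$ needed to violate it by a fixed factor is optimal.

Item 4 explains why the additional input was needed. In these systems (2.2) holds in operator norm up to an error $2|t|e^{-S/200}$. No power law bound can follow from the algebra alone.

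## 4. Conclusions

At finite entropy the commutation relations of the de Sitter group can be satisfied to exponential accuracy. Their realization as spacetime symmetries cannot be more accurate than order $1/S$ over a time of order $S^2$. The GKS speculation that ideal de Sitter behavior cannot outlast the recurrence time is thus replaced by a proven polynomial bound, in the precise sense of (2.7).

The effect is not erratic noise from the level spacing. It is a positive plateau, and it survives both ensemble averaging and the passage to a continuous spectrum. Nor can it be removed by redefining the generators or the dressed operators, as long as $g$, $n$ and $b$ remain of order one.

More information about the spectrum makes the bound stronger. If $C_V$ is of order $S$, as proposed for horizons in [17], the anomaly is at least of order $S^{-1/2}$ and $T_*$ is at most of order $S$. This is the time at which Arkani-Hamed et al. conjectured that effective field theory fails [18]. If the patch has finite dimension [19] and its thermal entropy is within a bounded amount of $\log D$, the anomaly is of order one within a bounded number of Hubble times.

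These results have limits. We assumed that static time is generated by $H_1-H_2$, and the choice $\Sigma=S$ uses the Gibbs state at the de Sitter temperature. We make no claim about fixed times as $S\to\infty$. The systems of Theorem 2 match the stated time-ordered correlators, but we do not claim that they match out-of-time-order ones. Requiring those as well could lead to a stronger bound.

## 5. Appendix

Here we prove Theorem 2. We use Gaussian matrix elements of the kind familiar from eigenstate thermalization [20, 21], on a band of levels with a Hagedorn density like that of the crossed product [12, 13]. Constants $C$ are independent of $S$ and $a$, and $S$ is taken large. Inner products are linear in the second argument.

**The free field.** Let $\Omega$ be the Bunch–Davies vacuum and let $N=2\pi H_{\rm dS}$. We use the standard thermal properties of this state [22]. There is an antiunitary involution $J$, with $J\Omega=\Omega$ and $JNJ=-N$, which maps $\Phi$ in one patch to $\Phi^\dagger$ in the other. For $f$ supported in patch 1,

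$$
Je^{-N/2}\Phi(f)\Omega=\Phi(f)^\dagger\Omega.
$$

On the one-particle space $\mathcal F$, the spectrum of $N$ is continuous and fills the real line. The antiparticle space is $J\mathcal F$.

The free field operators can be written as $A_a=\Phi(f_a)$ and $B_a=J\Phi(f'_a)J$, with both test functions in patch 1. Suppressing the label $a$, set

$$
\xi=e^{-N/4}\Phi(f_a)\Omega,\qquad \eta=e^{-N/4}\Phi(f'_a)\Omega.
$$

Since the test functions are smooth, $N^pe^{\pm N/4}\xi$ and $N^pe^{\pm N/4}\eta$ have bounded norms for each $p$. By Wick's theorem, $Y_a\Omega$ is the vector

$$
\gamma=\langle\eta,\xi\rangle\;\oplus\;\big(e^{N/4}\xi\otimes Je^{N/4}\eta\big)\;\in\;\mathbb C\oplus(\mathcal F\otimes J\mathcal F). \tag{5.1}
$$

The vector $Y_a^\dagger\Omega$ is given by the same formula with $J\xi$ and $J\eta$ in place of $\xi$ and $\eta$.

**The spectrum.** Put $M=\lceil e^{S/100}\rceil$ and $\delta=S/(10M)$. Let $2\pi H_1$ have the band $I$ of eigenvalues

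$$
k=0.95\,S+j\delta,\qquad j=1,\dots,M-1,
$$

with degeneracies

$$
D_k=\Big\lceil\tfrac2M\sin^2(\pi j/M)\,e^k\Big\rceil. \tag{5.2}
$$

Each $D_k$ is at least $e^{0.9S}$, and their sum is at most $e^{1.1S}$.

Add one state at every point $k>3S$ of the same lattice. This ladder has probability $O(e^{-2S})$. Its purpose is to make every point of $\delta\mathbb Z$ an eigenvalue of $2\pi H$ with infinite multiplicity.

The partition function satisfies $1\le Z\le1+o(1)$. The weights are symmetric about $k=S$ up to exponentially small errors, so the entropy is $S+o(1)$.

Let $u_k=(D_ke^{-k}/Z)^{1/2}$ for $k\in I$, and let $u_k=0$ elsewhere on the lattice. Up to normalization, $u_k$ differs from $\sqrt{2/M}\sin(\pi j/M)$ by at most $e^{-k/2}$. A shift by one lattice step therefore changes $u$ by at most $C/M$ in $\ell^2$ norm. So for $\nu\in\delta\mathbb Z$, the difference $d^\nu_k=u_{k+\nu}-u_k$ obeys

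$$
\|d^\nu\|\le C|\nu|/S. \tag{5.3}
$$

Since $\langle u,d^\nu\rangle=-\frac12\|d^\nu\|^2$, it follows that

$$
\Big|\sum_{k\in I}u_{k+\nu}u_{k+\nu'}-\|u\|^2\Big|\le\|d^\nu\|^2+\|d^{\nu'}\|^2\le C\,\frac{\nu^2+\nu'^2}{S^2}. \tag{5.4}
$$

**The operators.** Let $\xi_\nu$ be the spectral component of $\xi$ with $N\in[\nu-\delta/2,\nu+\delta/2)$. For each ordered pair $i,j$ of states in the band, take an independent circular complex Gaussian variable $z_{ij}(\xi)$, linear in $\xi$, with $\mathbb E\,\overline{z_{ij}(\eta)}z_{ij}(\xi)=\langle\eta,\xi\rangle$. For $i$ in level $k$ and $j$ in level $l$, define

$$
\phi(\xi)_{ij}=(D_kD_l)^{-1/4}\,z_{ij}(\xi_{k-l}). \tag{5.5}
$$

The operator $\phi(\xi)$ vanishes on the ladder.

Represent states of the double as Hilbert–Schmidt matrices, so that $\psi=\rho^{1/2}$. Let $A_a$ be left multiplication by $\phi(\xi)$, and let $B_a$ be right multiplication by $\phi(\eta)^\dagger$. In these definitions we round $a$ to the nearest multiple of $1/M$, which changes $\gamma$ by $O(1/M)$. Then

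$$
Y_a\psi=v=\phi(\xi)\,\rho^{1/2}\,\phi(\eta)^\dagger. \tag{5.6}
$$

The matrices $\phi(\xi)^\dagger$ have the distribution obtained by applying (5.5) to $J\xi$. Everything below therefore holds for $Y_a^\dagger\psi$ as well.

**Mean overlaps.** Introduce the comparison space

$$
\mathcal R=\ell^2(I)\otimes\big[\mathbb C\oplus(\mathcal F\otimes J\mathcal F)\oplus(J\mathcal F\otimes\mathcal F)\big].
$$

The de Sitter group acts on the second factor. To $v$ we associate the vector $w\in\mathcal R$ with components

$$
w_k=\sum_\nu u_{k-\nu}\langle\eta_\nu,\xi_\nu\rangle\;\oplus\;\sum_{\nu,\nu'}\sqrt{u_{k+\nu}u_{k+\nu'}}\;e^{(\nu+\nu')/4}\,\xi_\nu\otimes J\eta_{\nu'}. \tag{5.7}
$$

For $Y_a^\dagger\psi$ the two-particle term goes in the last summand. To $\psi$ we associate $u\otimes1$.

For two vectors $v,v'$ of the form (5.6), we claim that

$$
\mathbb E\langle v',v\rangle=\langle w',w\rangle. \tag{5.8}
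$$

There are two Wick pairings. The first contracts each vector with itself. The mean of $v$ is diagonal, with entry $D_k^{-1/2}\sum_\nu u_{k-\nu}\langle\eta_\nu,\xi_\nu\rangle$ in level $k$. This gives the first term of (5.7).

The second pairing joins $v$ to $v'$. Let the intermediate level be $k$ and the outer levels be $k+\nu$ and $k+\nu'$. Summing over the degenerate states multiplies $\langle\xi'_\nu,\xi_\nu\rangle\langle\eta_{\nu'},\eta'_{\nu'}\rangle$ by

$$
\frac{e^{-k}}Z\sqrt{D_{k+\nu}D_{k+\nu'}}=e^{(\nu+\nu')/2}\,u_{k+\nu}u_{k+\nu'}.
$$

This gives the second term of (5.7).

The formula for the mean of $v$ shows that (5.8) also holds for overlaps with $\psi$. For overlaps between $Y\psi$ and $Y^\dagger\psi$, the joining contraction leaves only one free index and is $O(e^{-S})$. So (5.8) holds there too, up to that error.

Let $\hat H$ be the boost on $\mathcal R$, with each one-particle value of $N$ rounded to $\delta\mathbb Z$. Then $\|\hat H-H_{\rm dS}\|\le\delta/2\pi$. The term of (5.7) labeled by $\nu,\nu'$ has $2\pi\hat H=\nu-\nu'$, which is the value of $2\pi H$ on the corresponding block of $v$. Hence (5.8) holds separately in each eigenspace.

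We next compare $w$ with the free field vector $\gamma$. The geometric mean in (5.7) lies between $u_{k+\nu}$ and $u_{k+\nu'}$. Using (5.3) and the moment bounds on $\xi$ and $\eta$, we get

$$
\|w-u\otimes\gamma\|\le C/S. \tag{5.9}
$$

In an overlap of two vectors $w$, the profile $u$ enters only through the sum in (5.4). Evolution by $\hat H$ only multiplies each term by a phase. Consequently

$$
\big|\langle w',e^{i\hat Ht}w\rangle-\langle\gamma',e^{iH_{\rm dS}t}\gamma\rangle\big|\le C/S^2+C\delta(1+|t|). \tag{5.10}
$$

**Fluctuations.** An overlap $\langle v',v\rangle$ is a sum over four indices of a product of four Gaussian entries and two factors $\sqrt{\rho_j}$. Each entry has variance at most $Ce^{-0.9S}$, and $\sqrt{\rho_j}\le e^{-0.45S}$.

The variance of the overlap is a sum of at most 24 pairings that join it to its complex conjugate. Each pairing defines a connected graph with four edges, whose vertices are the free indices. The overlap and its conjugate each trace a closed walk in this graph. Some edge is used exactly once by each walk, so the graph is not a tree and has at most four vertices. Thus

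$$
{\rm Var}\,\langle v',v\rangle\le C\,e^{4.4S}\,e^{-3.6S}\,e^{-1.8S}=Ce^{-S}. \tag{5.11}
$$

Overlaps with $\psi$ have two edges and at most two free indices, and satisfy the same bound. Restricting to an eigenspace of $H$ only removes terms from these estimates.

There are $O(M)$ vectors, including $\psi$ and the adjoints, and they occupy $O(M)$ eigenspaces. By Chebyshev's inequality, with probability tending to one, all $O(M^3)$ overlaps within eigenspaces lie within $e^{-S/4}$ of their values in $\mathcal R$.

To control $g$ and $b$, consider $F(s)=e^{iH_1s}X'e^{-iH_1s}\psi$. This is an average over $a$ of vectors of the form (5.6), with $\xi_\nu$ multiplied by $(i\nu/2\pi)e^{i\nu s/2\pi}$. Equations (5.4), (5.8) and (5.11) show that $g=\langle\psi,F(0)\rangle$ converges in probability to its free field value.

By (5.8), both $\mathbb E\|F(s)\|^2$ and $\mathbb E\|dF/ds\|^2$ are bounded, and the same is true for $X'^\dagger$. Since $\|X'\psi_s\|=\|F(s)\|$, we have $\mathbb E\,b\le C$. Markov's inequality then bounds $b$ by a constant with probability at least $1/2$.

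Fix a realization with all these properties. Together with (5.10) they give items 1 and 3.

**The representation.** In a given eigenspace, let $G$ be the Gram matrix of the vectors $v$, and let $G'$ be that of the vectors $w$. Both eigenspaces are separable and infinite dimensional. Polar decomposition therefore gives a unitary $V$ between them with

$$
\sum\|v-Vw\|^2=\|G^{1/2}-G'^{1/2}\|_2^2\le\|G-G'\|_1.
$$

The last step is the Powers–Størmer inequality for positive matrices [23].

Take the direct sum over all eigenspaces. This gives a unitary $V$ from $\mathcal R$ onto the thermofield double with $V\hat H=HV$. The total squared error is at most $CM^3e^{-S/4}$, so for each of our vectors

$$
\|v-Vw\|\le Ce^{-S/10}. \tag{5.12}
$$

A further rotation of this size within $\ker H$ makes $V(u\otimes1)$ exactly proportional to $\psi$.

Use $V$ to carry the de Sitter representation from $\mathcal R$ to the double. It fixes $\psi$, and $\|H-H_{\rm dS}\|\le\delta/2\pi$. This gives item 4.

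Finally, (5.9) and (5.12) show that for $0\le t\le e^{S/200}$,

$$
\big\|Y_a(t)\psi-V\big(u\otimes e^{iH_{\rm dS}t}\gamma_a\big)\big\|\le C/S,
$$

where $\gamma_a$ is the vector (5.1). The same holds for the adjoints. The free field vectors satisfy (2.3) exactly, so the triangle inequality gives item 2. This completes the proof.
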